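\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\ov}{\overline}

\begin{document}

\title{\bf Uniform asymptotics and the inner interface for a porous medium equation with critical singular density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider nonnegative solutions, with no symmetry assumption, of
$$
|x|^{-2}\partial_tu=\Delta u^m \quad\hbox{in } \real^N\times(0,\infty), \qquad m>1,\ N\geq3.
$$
When $|x|^{-N}u_0$ is integrable, radial solutions are known to approach a discontinuous profile in integral norms. We prove this for all solutions and we resolve the discontinuity: the solution converges uniformly, at its optimal scale $t^{-1/m}$, to an explicit radial profile with a shock layer. We find the radius of the layer up to a factor $1+o(1)$, under a condition on $u_0$ which is necessary and sufficient. For data vanishing near the origin, this radius also locates the inner free boundary. Finally, we characterize the bounded data whose solutions converge to the continuous profile taking the value $K$ at the origin. These results settle two questions of Iagar and S\'anchez.
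\end{abstract}

\section{Introduction}

This paper describes, in the uniform norm and without symmetry assumptions, the behavior for large times of nonnegative solutions to
\begin{equation}\label{eq1}
|x|^{-2}\partial_tu(x,t)=\Delta u^m(x,t), \quad (x,t)\in\real^N\times(0,\infty),
\end{equation}
where $m>1$ and $N\geq3$.

The equations $\varrho(x)\partial_tu=\Delta u^m$ go back to the work of Kamin and Rosenau \cite{KR81} on thermal waves in inhomogeneous media. For densities behaving like $|x|^{-\gamma}$ at infinity, the ranges $\gamma<2$ and $\gamma>2$ lead to different asymptotics \cite{RV09,KRV10}. In the critical case $\gamma=2$, Nieto and Reyes \cite{NR} established well-posedness for Eq.~\eqref{eq1} and, for regular densities, found the behavior far from the origin.

The global behavior for Eq.~\eqref{eq1} is governed by the singularity, and was studied by Iagar and S\'anchez \cite{IS14}. A logarithmic change of variable takes radial solutions to solutions of
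\begin{equation}\label{conv1d}
w_\tau=(w^m)_{ss}-(w^m)_s, \quad s\in\real.
\end{equation}
Building on \cite{EVZ,LS98}, they proved that radial solutions with $|x|^{-N}u_0\in L^1$ approach a profile $F$ with a shock, in integral norms and in the sense of graphs. For non-radial solutions they obtained the order of decay, under additional hypotheses. They also proved convergence to a continuous profile $E_K$ when $0\leq u_0\leq u_0(0)=K$ and $u_0$ decays suitably. Two of the questions in \cite[Section 7.2]{IS14} are whether the convergence to $F$ holds without radial symmetry, and whether the restriction $u_0\leq K$ can be dropped. For the first one a negative answer was suggested, by analogy with the linear case \cite{IS13}. The later paper \cite{IS16} treats dimension $N=1$ and radial solutions in dimension $N=2$.

We answer both questions in the affirmative, and we determine in addition the structure and the position of the shock.

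\medskip

\noindent\textbf{Main results.} As in \cite{IS14}, the initial data always satisfy
\begin{equation}\label{data}
u_0\geq0, \qquad u_0\in L^1_2:=L^1(\real^N,|x|^{-2}dx),
\end{equation}
and $u$ is the solution given by Theorem \ref{th.wp}. We denote by $\omega$ the area of the unit sphere and by $\|\cdot\|_{p,N}$ the norm of $L^p(\real^N,|x|^{-N}dx)$, and we set
$$
\alpha=\frac1{m-1}, \qquad \lambda=\frac{m-1}{m}, \qquad \tau=(N-2)^2t.
$$

\medskip

\noindent\textbf{1. Data with finite weighted mass.} Let
\begin{equation}\label{masses}
M=\frac{N-2}{\omega}\int_{\real^N}\frac{u_0}{|x|^{N}}\,dx, \qquad
I=\frac{N-2}{\omega}\int_{\real^N}\frac{u_0}{|x|^{2}}\,dx, \qquad k=m(\alpha M)^{\lambda}.
\end{equation}
The profile of \cite{IS14} is
$$
F(x,t)=\left[\frac{-\log|x|}{m(N-2)t}\right]_+^{\alpha}\ \hbox{ if } |x|^{N-2}\geq e^{-k\tau^{1/m}}, \qquad F(x,t)=0\ \hbox{ otherwise}.
$$

\begin{theorem}\label{th.1}
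Let $u_0$ satisfy \eqref{data} and $0<M<\infty$. There is a function $\sigma(\tau)=(k+o(1))\tau^{1/m}$ such that, with $r(t)=e^{-\sigma(\tau)/(N-2)}$ and
\begin{equation}\label{profile}
P(x,t)=\left[\frac{-\log|x|}{m(N-2)t}\right]_+^{\alpha}
\left[1-\left(\frac{r(t)}{|x|}\right)^{(N-2)\lambda}\right]_+^{\alpha},
\end{equation}
we have
\begin{equation}\label{unif}
\lim_{t\to\infty}t^{1/m}\|u(t)-P(t)\|_{\infty}=0.
\end{equation}
Moreover, for every $p\in[1,\infty)$,
\begin{equation}\label{pconv}
\lim_{t\to\infty}t^{(p-1)/mp}\|u(t)-F(t)\|_{p,N}=0, \qquad
\lim_{t\to\infty}\tau^{1/m}\|u(t)\|_\infty=(\alpha M)^{1/m}.
\end{equation}
\end{theorem}

The datum need not be radial, bounded or continuous. In the variable $-t^{-1/m}\log|x|$, the graph of $t^{1/m}P$ tends to the completed graph of $t^{1/m}F$. Hence \eqref{unif} contains the convergence in the sense of graphs.

\medskip

\noindent\textbf{2. Position of the shock and of the inner interface.} Define
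\begin{equation}\label{sigma0}
\sigma_0(\tau)=k\tau^{1/m}-\alpha\log\tau-D+b_m, \qquad r_0(t)=e^{-\sigma_0(\tau)/(N-2)},
\end{equation}
where
$$
D=\log\frac{m^\alpha I}{\Gamma(1+\alpha)}, \qquad b_m=\frac1\lambda\int_0^1\frac{1-y^\alpha}{1-y}\,dy.
$$
For instance, $\sigma_0=2\sqrt{M\tau}-\log(2I\tau)+2$ when $m=2$. The mass initially lying close to the origin is measured by
$$
\ct(s)=\frac{N-2}{\omega}\int_{\{|x|^{N-2}<e^{-s}\}}|x|^{-N}u_0(x)\,dx.
$$

\begin{theorem}\label{th.2}
Let $u_0$ and $\sigma$ be as in Theorem \ref{th.1}.

\noindent{\rm(a)} We have
\begin{equation}\label{shift}
\limsup_{\tau\to\infty}\,(\sigma_0(\tau)-\sigma(\tau))=\frac{\lambda}{M}\limsup_{s\to\infty}s\ct(s),
\end{equation}
and the same identity holds for the lower limits. In particular, \eqref{unif} holds with the explicit radius $r=r_0$ if and only if $s\ct(s)\to0$ as $s\to\infty$.

\noindent{\rm(b)} Suppose that $u_0$ vanishes near the origin. There is $r_1>0$ such that, for every $\e\in(0,1)$ and all large $t$,
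$$
u(x,t)=0\ \hbox{ if } 0<|x|\leq(1-\e)r_0(t), \qquad
u(x,t)>0\ \hbox{ if } (1+\e)r_0(t)\leq|x|\leq r_1.
$$
\end{theorem}

The condition in (a) holds, for example, if $u_0(x)\leq C|\log|x||^{-2-\delta}$ near the origin for some $\delta>0$. Part (b) says that the hole around the origin becomes round, whatever its initial shape.

\medskip

\noindent\textbf{3. Data with mean value $K$ at the origin.} The second profile of \cite{IS14} is
$$
E_K(x,t)=\min\left\{K,\left[\frac{-\log|x|}{m(N-2)t}\right]_+^{\alpha}\right\}.
$$

\begin{theorem}\label{th.3}
Let $u_0\in L^\infty(\real^N)$ satisfy \eqref{data} and let $K\geq0$. Then $\|u(t)-E_K(t)\|_\infty\to0$ as $t\to\infty$ if and only if
\begin{equation}\label{mean}
\lim_{R\to\infty}\frac1{\omega R}\int_{\{re^{-R}<|x|<r\}}\frac{u_0(x)}{|x|^N}\,dx=K \quad\hbox{uniformly for } 0<r\leq1.
\end{equation}
\end{theorem}

Condition \eqref{mean} holds if $u_0$ is continuous at the origin and $u_0(0)=K$, which is the case conjectured in \cite{IS14}. It also allows oscillating data, and limits depending on the direction.

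\begin{remark}[Related work and origin of the tools]\rm
The second factor in \eqref{profile} is the well-known traveling wave of \eqref{conv1d}. It appears in \cite{GKKV}, and in \cite{IS16} it is the limit profile for $N=1$ and $u_0(0)>0$. The $L^1$ stability of such waves goes back to \cite{OR}. For the one-dimensional equation with compactly supported data, boundary layers and corrections to the interfaces have been derived by asymptotic expansions, see Grundy \cite{Gr} and Fayard and Ramakrishnan \cite{FR}. The latter find that the support has width of order $\tau^{1/m}$ with a constant correction, as \eqref{sigma0} also indicates. We do not claim the form of the expansion in that case as new, but we know of no earlier proof of \eqref{unif} or \eqref{shift}, even for radial solutions.

Our proofs work with the Newtonian potential of $|x|^{-2}u$, a device due to Pierre \cite{Pi}. The idea of combining potentials with the time monotonicity of B\'enilan and Crandall \cite{BC} to get pointwise bounds is taken from Bonforte and V\'azquez \cite{BV}. The main new step is a pair of barriers which join the potentials on the two sides of the shock (Lemma \ref{lem.layer}).
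\end{remark}

\noindent\textbf{Organization of the paper.} Section \ref{sec.wp} recalls the well-posedness theory and moves the problem to a cylinder. Section \ref{sec.pot} introduces the potential. We prove \eqref{pconv} in Section \ref{sec.first} and \eqref{unif} in Section \ref{sec.layer}. Theorems \ref{th.2} and \ref{th.3} are proved in Sections \ref{sec.pos} and \ref{sec.K}, and Section \ref{sec.final} lists some open questions.

\section{Well-posedness. The transformation}\label{sec.wp}

A solution is called \emph{strong} if $u_t$ and $\Delta u^m$ are locally integrable in $\{x\neq0,\ t>0\}$ and \eqref{eq1} holds there almost everywhere. We use the following result from \cite[Section 3]{NR}, see also \cite[Section 2]{IS14}.

\begin{theorem}\label{th.wp}
For $u_0$ as in \eqref{data} there is a unique nonnegative strong solution $u\in C([0,\infty);L^1_2)$ with $u(0)=u_0$ which is continuous in $\{x\neq0,\ t>0\}$ and satisfies, for $t$ bounded away from zero, $u\leq C|\log|x||^\alpha$ near the origin and $u\leq C$ for $|x|>1$. Ordered data give ordered solutions.
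\end{theorem}

In Section \ref{sec.K} we also use the standard bound $\|u(t)\|_\infty\leq\|u_0\|_\infty$.

We apply the change of variables of \cite{IS14}, keeping the angular variable:
$$
u(x,t)=w(X,\tau), \qquad X=(s,\theta)=\left(-(N-2)\log|x|,\frac{x}{|x|}\right)\in\cc:=\real\times S^{N-1}.
$$
Then Eq.~\eqref{eq1} becomes
\begin{equation}\label{cyl}
w_\tau=Lw^m, \qquad L=\frac{|x|^2\Delta}{(N-2)^2}=\partial_s^2-\partial_s+\frac{\Delta_\theta}{(N-2)^{2}}.
\end{equation}
We write $\nabla=(\partial_s,(N-2)^{-1}\nabla_\theta)$ and $dX=ds\,d\theta$, where $d\theta$ is the uniform probability measure. A bar denotes the mean in $\theta$. Thus
$$
M=\int_\cc w_0\,dX, \qquad I=\int_\cc e^{-s}w_0\,dX, \qquad \ct(s)=\int_s^\infty\ov w_0(s')\,ds'.
$$
By Theorem \ref{th.wp}, $w\in C([0,\infty);L^1(e^{-s}dX))$ and
\begin{equation}\label{growth}
w\leq C(1+s_+)^\alpha, \quad\hbox{locally uniformly in } \tau>0.
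\end{equation}
For $\gamma>1$, the function $\gamma^\alpha w(X,\gamma\tau)$ is a solution with a larger datum than $w$. This gives the monotonicity of \cite{BC}:
\begin{equation}\label{BC}
\tau\mapsto\tau^\alpha w(X,\tau)\quad\hbox{is nondecreasing}.
\end{equation}
All the estimates below are uniform in $\theta$.

\section{The potential. Functional preliminaries}\label{sec.pot}

In the new variables, the Newtonian potential is
$$
\cg f(X)=\int_\cc G(X,X')f(X')\,dX', \qquad
G=\frac{|x'|^{N-2}}{|x-x'|^{N-2}}=\left|e^{\frac{s'-s}{N-2}}\theta-\theta'\right|^{2-N},
$$
and $-L\cg f=f$. By Newton's theorem, the mean of $G$ in $\theta$, or in $\theta'$, is $g=\min\{1,e^{s-s'}\}$. Hence
\begin{equation}\label{meanpot}
\ov{\cg f}(s)=\int_{-\infty}^s\ov f(s')\,ds'+\int_0^\infty e^{-y}\ov f(s+y)\,dy, \qquad
\partial_s\ov{\cg f}(s)=\int_0^\infty e^{-y}\ov f(s+y)\,dy.
\end{equation}
Let $\kappa=1/(2(N-2))$ and let $d$ be the distance between $X$ and $X'$. The formula for $G$ shows that $G\geq2^{2-N}g$. It also gives $G\leq Cd^{2-N}$ and $|\nabla G|\leq Cd^{1-N}$ for $|s-s'|\leq1$, and $|G-g|+|\nabla(G-g)|\leq Ce^{-2\kappa|s-s'|}$ for $|s-s'|\geq1$. Writing $[f]_s=\sup_{X'}e^{-\kappa|s-s'|}|f(X')|$, we deduce
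\begin{equation}\label{kernel}
|\nabla\cg f|\leq C[f]_s, \qquad |\cg f-\ov{\cg f}|\leq C[f-f_0]_s \quad\hbox{for every } f_0=f_0(s).
\end{equation}
If $f\in L^1(\cc)$ vanishes for $s>R$, then
\begin{equation}\label{far}
\Big|\cg f-\int_\cc f\,dX\Big|\leq C\|f\|_1e^{-\kappa(s-R)} \quad\hbox{for } s\geq R+1.
\end{equation}

Set $U(\tau)=\cg w(\tau)$ for $\tau\geq0$. Since $g\leq e^{s-s'}$, as $\tau\to0$ we have $U(\tau)\to U(0)$ in $L^1_{\rm loc}$ and $\ov U(\tau)\to\ov U(0)$ locally uniformly.

\begin{lemma}\label{lem.pot}
For $\tau>0$, $U$ is continuous and $U_\tau=-w^m$. Moreover,
\begin{equation}\label{point}
w^m\leq\alpha U/\tau,
\end{equation}
and at every point of $\cc$, for $0<\eta<\tau$,
\begin{equation}\label{recover}
\Big(1-\frac\eta\tau\Big)^{m\alpha}\frac{U(\tau-\eta)-U(\tau)}{\eta}\leq w^m(\tau)\leq
\Big(1+\frac\eta\tau\Big)^{m\alpha}\frac{U(\tau)-U(\tau+\eta)}{\eta}.
\end{equation}
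\end{lemma}

\begin{proof}
For $0<\tau_1<\tau_2$, the function $U(\tau_1)-U(\tau_2)-\int_{\tau_1}^{\tau_2}w^m\,d\tau$ is harmonic in $\real^N\setminus\{0\}$. By \eqref{growth}, \eqref{meanpot} and \eqref{kernel}, it is $O((1+s_+)^{\alpha+1})$. Its singularity at the origin is therefore removable, and it is constant by Liouville's theorem. The constant is zero, because $\ov U\to0$ as $s\to-\infty$ and $\int_{\tau_1}^{\tau_2}w^m\,d\tau$ is integrable on $\{s<0\}$. This proves the first assertion. Inserting \eqref{BC} in the time integral gives \eqref{recover}, and also
$$
U(\tau)\geq w^m(\tau)\int_\tau^\infty(\tau/\tau')^{m\alpha}\,d\tau'=\tau w^m(\tau)/\alpha. \qedhere
$$
\end{proof}

Thus $U$ solves the dual equation
\begin{equation}\label{dual}
\cn U:=U_\tau+H(-LU)=0, \qquad H(y)=y_+^m.
\end{equation}
All our comparisons for \eqref{dual} rest on the next lemma.

\begin{lemma}\label{lem.mp}
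Let $\Omega=\{\tau_0\leq\tau\leq\tau_1,\ s_-(\tau)\leq s\leq s_+(\tau)\}\subset\cc\times\real$, where each of $s_-<s_+$ is continuous or identically infinite. Let $Y\in C(\Omega)$ be bounded above by a polynomial in $|s|$, with $Y\leq0$ on the parabolic boundary. Assume that, off this boundary, $Y_\tau$ exists, the distribution $LY(\cdot,\tau)$ is a continuous function, and
$$
Y_\tau\leq c\,LY, \qquad 0\leq c(X,\tau)\leq\beta(\tau)(1+|s|),
$$
where $\beta$ is continuous and integrable on $(\tau_0,\tau_1]$. Then $Y\leq0$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $\zeta=(1+s^2)^n\exp(C\int_{\tau_0}^\tau(1+\beta))$. Choose $n$ so that $\zeta$ grows faster than the polynomial, and then $C$ so that $\zeta_\tau>cL\zeta$. If $Y-\e\zeta$ is positive somewhere, it attains its maximum off the parabolic boundary. At that point $(Y-\e\zeta)_\tau\geq0$. Also $L(Y-\e\zeta)\leq0$ there, since a strictly subharmonic function has no local maximum. This contradicts $(Y-\e\zeta)_\tau<cL(Y-\e\zeta)$. Let $\e\to0$.
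\end{proof}

If $\cn\Psi_1\leq0\leq\cn\Psi_2$, then $Y=\Psi_1-\Psi_2$ satisfies $Y_\tau\leq cLY$, where $c\geq0$ is the difference quotient of $H$ between $-L\Psi_1$ and $-L\Psi_2$. We call this use of the lemma \emph{comparison}. For positive times, the bound on $c$ will always follow from \eqref{growth}.

We need two explicit solutions of \eqref{dual}.

\medskip

\noindent\textbf{The source-type solution.} With $S=s+\alpha\log\tau+D$, let $B=(S_+/m\tau)^\alpha$. This is the logarithmically singular solution which gives the outer behavior in \cite{NR,IS14}. By \eqref{meanpot}, its potential is $V=\tau^{-\alpha}v(S)$, where
\begin{equation}\label{v}
v=\cv+v', \qquad \cv(S)=(m-1)\Big(\frac{S_+}{m}\Big)^{m\alpha}, \qquad
v'(S)=\int_0^\infty e^{-y}\Big(\frac{(S+y)_+}{m}\Big)^\alpha dy.
\end{equation}
Hence $V_\tau=-\alpha\tau^{-\alpha-1}\cv(S)=-B^m$, that is, $\cn V=0$. The function $v'$ is positive and increasing, $v'\leq v$, and $v'(S)=(S/m)^\alpha(1+O(1/S))$ as $S\to\infty$. The choice of $D$ gives
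\begin{equation}\label{VI}
V\leq Ie^s, \quad\hbox{with equality for } S\leq0.
\end{equation}

\medskip

\noindent\textbf{The traveling wave.} Let $\Phi(\xi)=(1-e^{\lambda\xi})_+^\alpha$, which solves $(\Phi^m)'=\Phi^m-\Phi$. Then
$$
\int_{-\infty}^0(1-\Phi)\,d\xi=b_m, \qquad c_m:=\int_{-\infty}^0(1-\Phi^m)\,d\xi=b_m+1.
$$
Put $\varphi(\xi)=\Phi(\xi-c_m)$ and $\Theta(\xi)=-\int_\xi^\infty\varphi^m$. Then $\Theta\in C^2(\real)$, $\Theta'=\varphi^m$ and $\Theta'-\Theta''=\varphi$. Consequently $\gamma\Theta(s-\gamma^{m-1}\tau)$ solves \eqref{dual} for every $\gamma>0$. Moreover, $\Theta=0$ for $\xi\geq c_m$ and
\begin{equation}\label{Theta}
|\Theta-\min\{\xi,0\}|+\min\{\Theta',1-\Theta'\}+|\Theta''|\leq Ce^{-\lambda|\xi|}.
\end{equation}

\section{General solutions. Convergence to the shock profile}\label{sec.first}

In Sections \ref{sec.first}--\ref{sec.pos} we assume $0<M<\infty$. In the new variables $F$ becomes $W=(s_+/m\tau)^\alpha\mathbf 1_{\{s\leq k\tau^{1/m}\}}$, whose maximum is
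$$
h=h(\tau)=(\alpha M/\tau)^{1/m}.
$$
We record that
\begin{equation}\label{ident}
(k\tau^{1/m})'=h^{m-1}, \qquad \cv(k)=M, \qquad \cv'(k)=\tau^{1/m}h, \qquad k\tau^{1/m}h=M/\lambda.
\end{equation}

\begin{lemma}\label{lem.bounds}
There is a continuous function $\beta(\tau)\geq\|w(\tau)\|_\infty^{m-1}$ on $(0,\infty)$, integrable near $0$, with $\beta\sim h^{m-1}$ as $\tau\to\infty$. Set $\Lambda(\tau)=\int_0^\tau\beta$, so that $\Lambda\sim k\tau^{1/m}$. Then, for all $\mu>0$ and $s,s_1\in\real$,
\begin{equation}\label{tail}
0\leq M-\ov U(s,\tau)\leq M-\ov U(s_1,0)+Me^{-\mu(s-s_1-(1+\mu)\Lambda(\tau))}.
\end{equation}
Furthermore, $M-\ov U(s_1,0)\leq\ct(s_1)$, and $\int_\cc w(\tau)\,dX=M$ for every $\tau$.
\end{lemma}

\begin{proof}
We have $\ov U(\tau)\leq\ov U(0)\leq M$. Letting $s\to\infty$ in \eqref{meanpot} gives $\int w(\tau)\leq M$. Splitting the integral defining $U$ at distance $\varrho\in(0,1]$ from $X$ and using \eqref{point}, we get
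$$
w^m(X,\tau)\leq\frac C\tau\Big(M\varrho^{2-N}+\varrho^2\sup_{|s'-s|\leq1}w(X',\tau)\Big).
$$
For $\e\in(0,1)$ the number $A_\e=\sup e^{-\e|s|}w(\tau)$ is finite by \eqref{growth}, and it satisfies $A_\e^m\leq C(M+A_\e)/\tau$. Letting $\e\to0$, we see that $w(\tau)$ is bounded. The choice $\varrho^N=\min\{1,M/\|w(\tau)\|_\infty\}$ now yields
$$
\|w(\tau)\|_\infty\leq C\max\{\tau^{-1/m},\tau^{-1/(m-1+2/N)}\}.
$$
For $\tau\geq1$, \eqref{point} and \eqref{kernel} improve this to $\|w(\tau)\|^m_\infty\leq\alpha(M+C\tau^{-1/m})/\tau$. These two bounds provide $\beta$.

Let $\zeta$ be the last term in \eqref{tail} and $Y=\ov U(s_1,0)-\ov U-\zeta$. Since $\ov U(\cdot,0)$ is nondecreasing with values in $[0,M]$, we have $Y\leq0$ at $\tau=0$. Moreover,
$$
Y_\tau=\ov{w^m}-\zeta_\tau\leq\beta(\ov w-L\zeta)=\beta LY.
$$
Lemma \ref{lem.mp} gives \eqref{tail}. The bound by $\ct(s_1)$ follows from \eqref{meanpot}. Letting $s\to\infty$ and then $s_1\to\infty$ in \eqref{tail} gives the conservation of mass.
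\end{proof}

\begin{proposition}\label{prop.first}
We have $\ov U\leq V$ for all $\tau>0$. As $\tau\to\infty$,
\begin{equation}\label{Ufirst}
U(y\tau^{1/m},\theta,\tau)\to\cv_M(y):=\min\{\cv(y),M\} \quad\hbox{uniformly in } y\in\real,
\end{equation}
and, for every $\delta>0$,
\begin{equation}\label{wfirst}
w-W=o(h) \quad\hbox{uniformly in } \{|s-k\tau^{1/m}|\geq\delta\tau^{1/m}\}.
\end{equation}
Moreover, \eqref{pconv} holds.
\end{proposition}

\begin{proof}
\textbf{Step 1. Upper bound.} By Jensen's inequality, $\cn\ov U\leq0$. For all small $\tau_0>0$, \eqref{VI} and the monotonicity of $V$ in $s$ give $\ov U(\tau_0)\leq\min\{Ie^s,M\}\leq V(\tau_0)$. Hence $\ov U\leq V$ by comparison. Let $y=s\tau^{-1/m}$. By \eqref{v}, $V\to\cv(y)$ uniformly for $y$ bounded above. Also $U-\ov U=O(h)$ by \eqref{kernel}. Therefore $U\leq\cv_M(y)+o(1)$ uniformly, and \eqref{point} gives
$$
\tau^{1/m}w\leq(\min\{y_+,k\}/m)^\alpha+o(1).
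$$

\noindent\textbf{Step 2. Lower bound.} The last estimate and \eqref{meanpot} imply $\partial_y\ov U\leq\cv'(y)+o(1)$. Next, \eqref{tail} with $s_1=\delta\tau^{1/m}/2$ and $\mu$ small shows that $\ov U\to M$ uniformly for $y\geq k+\delta$. Integrating backwards from $k+\delta$, we get
$$
\ov U\geq\cv(y)-(\cv(k+\delta)-M)-o(1) \quad\hbox{for } 0\leq y\leq k+\delta.
$$
Since $\delta$ is arbitrary and $U\geq0$, \eqref{Ufirst} follows.

\medskip

\noindent\textbf{Step 3. Back to $w$.} By \eqref{Ufirst}, $U(y\tau^{1/m},\theta,\nu\tau)\to\cv_M(y\nu^{-1/m})$ uniformly for $y\in\real$ and $\nu\in[1/2,2]$. For $|y-k|\geq\delta$ and $\nu$ near $1$, the derivative of this limit in $\nu$ is uniformly continuous. We use \eqref{recover} with $\eta=\e\tau$, and let $\tau\to\infty$ and then $\e\to0$. This gives $\tau w^m\to y\cv_M'(y)/m$ uniformly for $|y-k|\geq\delta$, which is \eqref{wfirst}.

Both $w$ and $W$ have mass $M$, so Scheff\'e's lemma in the variables $(y,\theta)$ gives $\|w-W\|_1\to0$. Together with \eqref{wfirst} and $\|w\|_\infty\leq(1+o(1))h$, this proves \eqref{pconv}.
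\end{proof}

\section{General solutions. The shock layer}\label{sec.layer}

We start with a formal argument, which only serves to explain the proof. The shock has height $h$ and speed $h^{m-1}$, and both change very little while it travels a unit distance. One thus expects $w\approx B\,\Phi(s-\sigma)$. The mass of this function is close to $\int_{-\infty}^\sigma B\,ds-b_mh$, and equating it to $M$ leads to \eqref{sigma0}. A unit shift of the layer changes the potential by about $h$, so we have to compute $U$ up to $o(h)$. We do this first on each side of the shock.

\subsection{Behind the shock}

\begin{lemma}\label{lem.left}
For every $\delta\in(0,k)$, $U-V=o(h)$ uniformly in $\{s\leq(k-\delta)\tau^{1/m}\}$.
\end{lemma}

\begin{proof}
In this set, \eqref{wfirst} and \eqref{kernel} with $f_0=W$ give $U\leq\ov U+o(h)\leq V+o(h)$. For $s\leq s_-(\tau):=-\alpha\log\tau$ the lower bound is trivial, since there $V\leq v(D)\tau^{-\alpha}=o(h)$. It remains to prove it for $s\geq s_-(\tau)$.

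\medskip

\noindent\textbf{Step 1. The curve $s=s_-(\tau)$.} Given $\eta>0$, take $\tau_*>0$ with $\int e^{-s}w(\tau_*)\,dX>I-\eta$. As $s\to-\infty$ we have $e^{-s}G\to e^{-s'}$, uniformly in $\theta$. By Fatou's lemma, there is $s_*$ such that $U(\tau_*)\geq(I-\eta)e^s$ for $s\leq s_*$. The function $e^{-s}V$ is nonincreasing in $s$ and tends to $0$ as $\tau\to\infty$. So there is $\tau_1>0$ such that $V(s,\tau_*+\tau_1)\leq\eta e^s$ for $s\geq s_*$. In view of \eqref{VI}, the inequality
$$
V(s,\tau+\tau_1)-\eta e^s\leq U(X,\tau)
$$
holds on $\cc$ at $\tau=\tau_*$. Its left-hand side solves \eqref{dual}, because $Le^s=0$, so it holds for all $\tau\geq\tau_*$. Since $\eta$ is arbitrary,
\begin{equation}\label{leftbc}
\liminf_{\tau\to\infty}\ \tau^\alpha\min_\theta U(s_-(\tau),\theta,\tau)\geq v(D).
\end{equation}

\noindent\textbf{Step 2. Propagation to the right.} Fix $\e\in(0,1)$, and let $\mu=\lambda/2$ and $\rho(\tau)=(k-\delta/2)\tau^{1/m}$. For $\tau_0\geq1/\e$ large, consider in $\{\tau\geq\tau_0,\ s_-\leq s\leq\rho\}$ the functions
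$$
\widetilde V=V(s-2\e+\tau^{-1},\tau+\tau_0^3), \qquad \zeta=Me^{\mu(s-\rho(\tau))}, \qquad Y=\widetilde V-U-\zeta.
$$
On $s=s_-$ we have $\widetilde V\leq\tau^{-\alpha}v(D-\e)\leq U$ by \eqref{leftbc}. On $s=\rho$ we have $\widetilde V\leq V\leq M=\zeta$. At $\tau=\tau_0$ we have $\widetilde V\leq C\tau_0^{-2\alpha}$, whereas
$$
U\geq2^{2-N}\ov U(s_-(\tau_0),\tau_0)\geq2^{2-N}v(D-1)\tau_0^{-\alpha}.
$$
Thus $Y\leq0$ on the parabolic boundary. By the convexity of $H$, with $c=mw^{m-1}$,
$$
Y_\tau-cLY\leq-\tau^{-2}\widetilde V_s-\mu\zeta\big((1-\mu)c-\rho'\big).
$$
Since $(1-\mu)m=(m+1)/2>1$, we can fix $\nu\in(0,1)$ with $(1-\mu)m\nu>1$. For $\nu\rho\leq s\leq\rho$, \eqref{wfirst} gives $c=(1+o(1))s/\tau\geq(m\nu+o(1))\rho'$, so the right-hand side is negative. For $s_-\leq s\leq\nu\rho$ it is at most
$$
-\tau^{-2}(2\tau^3)^{-\alpha}v'(D-2)+\mu M\rho'e^{-\mu(1-\nu)\rho},
$$
which is also negative if $\tau_0$ is large. Lemma \ref{lem.mp} gives $U\geq\widetilde V-\zeta$.

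For $s\leq(k-\delta)\tau^{1/m}$ we have $\zeta=o(h)$, $0\leq V_s\leq Ch$ and $|V_\tau|\leq Ch^m=o(h)$. Hence $U\geq V-2C\e h-o(h)$, with $C$ independent of $\e$.
\end{proof}

\subsection{Ahead of the shock}

The mass that the shock has not yet reached may be much larger than $h$. We keep track of it by means of a second solution. Let $z$ be the solution of \eqref{cyl} for $\tau\geq1$ with $z(1)=w(1)\mathbf 1_{\{s>R\}}$, so that $0\leq z\leq w$. Let $M_z$ be its mass and $k_z=m(\alpha M_z)^\lambda$. We fix $R$ so large that $k_z\leq k/2$, and put
$$
Z=\cg z+M-M_z.
$$
Then $\cn Z=0$, and $Z$ is bounded and continuous for $\tau\geq1$. Proposition \ref{prop.first} applied to $z$, together with \eqref{kernel}, gives
\begin{equation}\label{Zsmall}
z+|\nabla Z|+|Z-\ov Z|=o(h), \quad Z\to M, \quad\hbox{uniformly in } \{s\geq\tfrac78k\tau^{1/m}\}.
\end{equation}
If $M_z=0$, then $Z\equiv M$ and this is trivial.

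\begin{lemma}\label{lem.right}
For every $\delta>0$, $U-Z=o(h)$ uniformly in $\{s\geq(k+\delta)\tau^{1/m}\}$.
\end{lemma}

\begin{proof}
The bounded function $Y=U-Z$ solves $Y_\tau=cLY$ with $0\leq c\leq mw^{m-1}$. By \eqref{far}, $|Y(1)|\leq Ce^{-\kappa s}$. As $c$ is bounded, Lemma \ref{lem.mp} gives $|Y|\leq Ce^{-\kappa s+C\tau}$. Let $\rho=(k+\delta/2)\tau^{1/m}$. By \eqref{wfirst}, there is $\tau_0$ such that $(1+\kappa)c\leq\rho'$ in $\{\tau\geq\tau_0,\ s\geq\rho\}$. In this set $\zeta=C'e^{-\kappa(s-\rho)}$ satisfies $\zeta_\tau\geq cL\zeta$, and for $C'$ large it dominates $|Y|$ on the parabolic boundary. Hence $|Y|\leq\zeta$, which proves the claim.
\end{proof}

\subsection{Joining the two sides}

The next lemma is stated in units where the shock has height and speed $1$. Its solutions are understood to have the regularity required in Lemma \ref{lem.mp}. In particular they belong to $W^{2,p}_{\rm loc}$ in space for all $p<\infty$, so the chain rule applies. Note that the initial error is allowed to be unbounded.

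\begin{lemma}\label{lem.layer}
There is $C_*=C_*(m)>0$ with the following property. For a sequence $\ell\to\infty$, let $U$, $A$, $Z$ be solutions of \eqref{dual}, depending on $\ell$, in
$$
Q_\ell=\{-C_*\ell\leq\tau\leq0,\ |s-\tau|\leq\ell\},
$$
with $a=-LA\geq0$ and $z=-LZ\geq0$. Assume that, uniformly as $\ell\to\infty$:
\begin{itemize}
\item[\rm(i)] $a\to1$, $\nabla A\to(1,0)$, $z\to0$, $\nabla Z\to0$ in $Q_\ell$, and $A-Z=O(1)$ at $s=\tau=0$;
\item[\rm(ii)] $U-A\to0$ on $s=\tau-\ell$, and $U-Z\to0$ on $s=\tau+\ell$;
\item[\rm(iii)] $U-\min\{A,Z\}=o(\ell)$ at $\tau=-C_*\ell$.
\end{itemize}
Then $U-Z-\Theta(A-Z)\to0$ uniformly on $\{\tau=0,\ |s|\leq\ell\}$.
\end{lemma}

\begin{proof}
\textbf{Step 1. A weight.} The function $\psi=m\varphi^{m-1}$ is nonincreasing, with limits $m$ at $-\infty$ and $0$ at $+\infty$. It takes the value $1$ at a single point $\xi_*$. Let $\phi_0(\xi)=\sqrt{1+(\xi-\xi_*)^2}$. Both terms of $(1-\psi)\phi_0'+\psi\phi_0''$ are nonnegative. The first one vanishes only at $\xi_*$ and has positive limits at $\pm\infty$, while the second one is positive at $\xi_*$. So their sum is at least some $c_0>0$. Put
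$$
\mu=\min\Big\{\lambda,\frac{c_0}{2m}\Big\}, \qquad c_1=\frac{c_0\mu}{4}, \qquad C_*=\frac{3\mu}{c_1}, \qquad \phi=\mu\phi_0,
$$
and define, for $\tau\leq0$,
$$
\zeta(\xi,\tau)=\chi(-c_1\tau-\phi(\xi)), \qquad \chi(y)=\log(1+e^y).
$$
Below, $\chi'$ and $\chi''$ are evaluated at $-c_1\tau-\phi(\xi)$. As $0<\chi''\leq\chi'\leq1$, we have $|\zeta_\xi|+|\zeta_{\xi\xi}|\leq C\chi'$ and
\begin{equation}\label{strict}
\begin{split}
\zeta_\tau+(\psi-1)\zeta_\xi-\psi\zeta_{\xi\xi}
&=\chi'\big[-c_1+(1-\psi)\phi'+\psi\phi''\big]-\psi\chi''(\phi')^2\\
&\geq\chi'(-c_1+c_0\mu-m\mu^2)\geq c_1\chi'.
\end{split}
\end{equation}
Since $\tau\leq0$ and $\mu\leq\lambda$, we also have
\begin{equation}\label{chilow}
\chi'\geq\tfrac12e^{-\phi}\geq C^{-1}e^{-\lambda|\xi|}.
\end{equation}

\noindent\textbf{Step 2. The barriers.} Let $\xi=A-Z$. By (i), $\nabla\xi\to(1,0)$ and $\xi_\tau=z^m-a^m\to-1$, so $\xi=s-\tau+o(\ell)$ in $Q_\ell$. For $\gamma\in(0,1)$ set
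$$
\Psi^\pm=Z+f^\pm(\xi,\tau), \qquad f^\pm=\Theta\pm\gamma(1+\zeta).
$$
With $p=f^\pm_\xi$ and $q=-f^\pm_{\xi\xi}$, the chain rule gives $\cn\Psi^\pm=\pm\gamma\zeta_\tau+\mathcal E(p,q)$, where
$$
\mathcal E(p,q)=H\big((1-p)z+pa+q|\nabla\xi|^2\big)-(1-p)z^m-pa^m.
$$
Let $\mathcal E_0(p,q)=H(p+q)-p$. As a function of $(p,q)$, the difference $\mathcal E-\mathcal E_0$ vanishes at $(0,0)$ and at $(1,0)$. Since $H\in C^1$, (i) shows that its gradient tends to zero as $\ell\to\infty$, uniformly on bounded sets. Using \eqref{Theta} and \eqref{chilow}, we obtain
$$
|\mathcal E-\mathcal E_0|\leq\e_\ell\big(\min\{|p|,|1-p|\}+|q|\big)\leq C\e_\ell\chi', \qquad \e_\ell\to0.
$$
On the other hand, $p=\varphi^m\pm\gamma\zeta_\xi$, $p+q=\varphi\pm\gamma(\zeta_\xi-\zeta_{\xi\xi})$ and $H'(\varphi)=\psi$. Hence, uniformly as $\gamma\to0$,
$$
\mathcal E_0(p,q)=\pm\gamma\big[(\psi-1)\zeta_\xi-\psi\zeta_{\xi\xi}\big]+o(\gamma)\chi'.
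$$
By \eqref{strict}, for every small fixed $\gamma$ and all large $\ell$,
$$
\pm\cn\Psi^\pm\geq(c_1\gamma/2-C\e_\ell)\chi'\geq0 \quad\hbox{in } Q_\ell.
$$

\noindent\textbf{Step 3. Comparison.} On the lateral boundary, (ii) and \eqref{Theta} give $U-Z-\Theta(\xi)\to0$. At $\tau=-C_*\ell$ this difference is $o(\ell)$ by (iii), while $\zeta\geq3\mu\ell-\phi(\xi)\geq\mu\ell$. Thus, for large $\ell$, $\Psi^-\leq U\leq\Psi^+$ on the parabolic boundary, and hence in $Q_\ell$. At $\tau=0$ we have $\zeta\leq\log2$, so $|U-Z-\Theta(\xi)|\leq2\gamma$. As $\gamma$ is arbitrarily small, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.1}]
Only \eqref{unif} remains to be proved.

\medskip

\noindent\textbf{Step 1. Definition of $\sigma$.} In the band $J(\tau)=\{\frac78k\tau^{1/m}\leq s\leq\frac98k\tau^{1/m}\}$, the functions $B$ and $V_s$ are comparable to $h$. Both are $(1+o(1))h$ when $s\tau^{-1/m}\to k$. By \eqref{Zsmall}, $V-\ov Z$ is increasing in $J(\tau)$ for large $\tau$, and it equals $\cv(s\tau^{-1/m})-M+o(1)$. So there is a unique $\sigma=\sigma(\tau)$ in the band with
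\begin{equation}\label{defsigma}
V(\sigma,\tau)-\ov Z(\sigma,\tau)=c_mh,
\end{equation}
and $\sigma=(k+o(1))\tau^{1/m}$.

\medskip

\noindent\textbf{Step 2. The potential in the band.} We claim that
\begin{equation}\label{Uband}
U=\Psi+o(h)\ \hbox{ uniformly in } J(\tau), \qquad \Psi=Z+h\Theta(\xi), \quad \xi=\frac{V-Z}{h}.
\end{equation}
By Lemmas \ref{lem.left} and \ref{lem.right}, \eqref{Ufirst} and a diagonal argument, there is $\delta=\delta(T)\to0$ as $T\to\infty$, with $\delta\geq T^{-1/m}$, such that for all $\tau\geq T/2$
\begin{gather*}
|U-V|\leq\delta h\ \hbox{ if } s\leq(k-\delta)\tau^{1/m}, \qquad
|U-Z|\leq\delta h\ \hbox{ if } s\geq(k+\delta)\tau^{1/m},\\
|U-\min\{V,Z\}|\leq\delta\ \hbox{ in } J(\tau), \qquad |\sigma(\tau)-k\tau^{1/m}|\leq\delta\tau^{1/m}.
\end{gather*}
Let $\ell=\delta^{1/2}T^{1/m}$. Then $\ell\to\infty$, $\ell=o(T^{1/m})$ and $\delta T^{1/m}=o(\ell)$. We apply to $U$, $V$ and $Z$ the rescaling
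$$
f\mapsto h(T)^{-1}f\big(\sigma(T)+s',\theta,T+h(T)^{1-m}\tau'\big), \qquad (s',\theta,\tau')\in Q_\ell,
$$
which preserves \eqref{dual}. On the corresponding set we have $\tau=(1+o(1))T$ and, by \eqref{ident},
$$
s-k\tau^{1/m}=s'-\tau'+o(\ell).
$$
Let $A$ be the rescaled $V$. Hypothesis (i) of Lemma \ref{lem.layer} follows from Step 1 and \eqref{Zsmall}. Hypotheses (ii) and (iii) follow from the choice of $\delta$, since $\delta/h(T)=o(\ell)$. The lemma gives \eqref{Uband} at time $T$ for $|s-\sigma(T)|\leq\ell$. In the rest of the band, $\xi\to-\infty$ on the left and $\xi\to+\infty$ on the right. There \eqref{Uband} follows from \eqref{Theta} and the choice of $\delta$.

\medskip

\noindent\textbf{Step 3. Back to $w$.} We have to show that
\begin{equation}\label{goal}
w-(s_+/m\tau)^\alpha\,\Phi(s-\sigma)=o(h)
\end{equation}
along every sequence of points $(X,\tau)$ with $\tau\to\infty$. If $s\tau^{-1/m}$ stays away from $k$, this follows from \eqref{wfirst}. Passing to subsequences, we may thus assume $s\tau^{-1/m}\to k$.

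Let $\eta=\e h^{1-m}$, which is $o(\tau)$. At the point $X$ and at times within $\eta$ of $\tau$,
$$
-\Psi_\tau=\Theta'B^m+(1-\Theta')z^m-h'(\Theta-\xi\Theta')=h^m(\Theta'(\xi)+o(1)),
$$
because $\Theta-\xi\Theta'$ is bounded and $h'=o(h^m)$. Since $\xi=O(1/h)$, we also have
$$
\xi_\tau=(z^m-B^m-h'\xi)/h=O(h^{m-1}).
$$
So $\xi$, and with it $\Theta'(\xi)$, varies by $O(\e)$ in this time interval. Now \eqref{recover} and \eqref{Uband} give $w^m=h^m(\Theta'(\xi)+O(\e)+o(1))$. As $\e$ is arbitrary,
$$
w=h\big(\Phi(\xi-c_m)+o(1)\big).
$$
Finally, $\xi-c_m=(1+o(1))(s-\sigma)+o(1)$ by Step 1 and \eqref{Zsmall}. Since $\Phi$ is continuous and has limits at $\pm\infty$, we get $\Phi(\xi-c_m)=\Phi(s-\sigma)+o(1)$. As $(s/m\tau)^\alpha\sim h$, this proves \eqref{goal}, which is \eqref{unif} in the original variables.
\end{proof}

\section{Position of the shock. The inner interface}\label{sec.pos}

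\begin{proof}[Proof of Theorem \ref{th.2}(a)]
Suppose that \eqref{goal} holds for $\sigma_1\sim k\tau^{1/m}$. Then it holds for $\sigma_2\sim k\tau^{1/m}$ if and only if $\sigma_1-\sigma_2\to0$. Sufficiency follows from the uniform continuity of $\Phi$, and necessity by evaluating at $s=\min\{\sigma_1,\sigma_2\}$. We may therefore use the function $\sigma$ in \eqref{defsigma}, with $R$ as large as we wish. Given $\e\in(0,1)$, we take $R$ such that $k_z\leq\e k/8$.

By \eqref{v}, $V=\cv((S+1)\tau^{-1/m})+o(h)$ in $J(\tau)$. At $s=\sigma$ we have $S+1=k\tau^{1/m}+\sigma-\sigma_0+c_m$. Hence, by \eqref{ident},
$$
V(\sigma,\tau)=M+(1+o(1))(\sigma-\sigma_0+c_m)h+o(h),
$$
and \eqref{defsigma} becomes
\begin{equation}\label{diff}
\sigma_0-\sigma=(1+o(1))\frac{M-\ov Z(\sigma,\tau)}{h}+o(1).
\end{equation}
By \eqref{meanpot}, $\ov Z(s,1)=\ov U(s,1)$ for $s\geq R$. Since potentials are nonincreasing in time,
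$$
M-\ov Z(\sigma,\tau)\geq M-\ov U(\sigma,0)=\int_\sigma^\infty(1-e^{\sigma-s})\ov w_0(s)\,ds\geq(1-o(1))\ct\big((1+\e)k\tau^{1/m}\big).
$$
For the opposite bound we use \eqref{tail} twice with $\mu=1$, first for $z$ on $[1,\tau]$ and then for $w$ on $[0,1]$:
\begin{equation}\label{Zup}
M-\ov Z(\sigma,\tau)\leq M-\ov U\big((1-\tfrac\e2)k\tau^{1/m},1\big)+o(h)\leq\ct\big((1-\e)k\tau^{1/m}\big)+o(h).
\end{equation}
We insert these bounds in \eqref{diff} and recall that $1/h=\lambda k\tau^{1/m}/M$. Letting $\tau\to\infty$ and then $\e\to0$ proves \eqref{shift} and the identity for the lower limits. The last assertion of (a) follows from the first paragraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.2}(b)]
Let $w_0=0$ for $s>R_0$. By part (a), $\sigma-\sigma_0\to0$.

\medskip

\noindent\textbf{Step 1. Positivity.} By \eqref{goal}, $w>0$ on the curve $s=\sigma_0(\tau)-\e$ for $\tau\geq\tau_\e$. Positivity at a point persists in time by \eqref{BC}. Hence $w(\tau)>0$ for $\sigma_0(\tau_\e)\leq s\leq\sigma_0(\tau)-\e$. Combining this with the case $\e=1$, for large $\tau$ the left endpoint can be taken independent of $\e$.

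\medskip

\noindent\textbf{Step 2. A rough bound for the support.} In $\{s>R_0\}$ the function $Y=\cg w_0-U$ satisfies
$$
Y\geq0, \qquad LY=w, \qquad Y_\tau=w^m,
$$
so $-Y$ solves \eqref{dual}. If $Y(X,T)=0$, then $w(X,T)=0$. As $\tau\to0$, $Y$ tends to $0$ in $L^1_{\rm loc}$, and hence locally uniformly, being subharmonic. By \eqref{far}, $Y\leq C_0$ for $s\geq R_0+1$. We compare $Y$ with
$$
Y_{\gamma,\rho}=\gamma\int_{s-\rho(\tau)}^\infty\Phi^m(\xi)\,d\xi, \qquad \rho'=\gamma^{m-1}.
$$
The function $-Y_{\gamma,\rho}$ is a traveling wave solution of \eqref{dual}. It vanishes for $s\geq\rho$, and $Y_{\gamma,\rho}\geq\gamma(\rho-s-c_m)$.

For $T\geq1$ take $\gamma=T^{-1/m}$ and $\rho(0)=R_0+1+c_m+C_0T^{1/m}$. Comparison in $\{s\geq R_0+1,\ 0\leq\tau\leq T\}$ is allowed by Lemma \ref{lem.bounds}, and it gives $Y\leq Y_{\gamma,\rho}$. Thus there is $C_1$ such that
\begin{equation}\label{rough}
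Y(X,T)=0 \quad\hbox{for } s\geq C_1T^{1/m},\ T\geq1.
\end{equation}

\noindent\textbf{Step 3. The sharp bound.} For $s\geq\sigma_0+\e$ we have $U=Z+o(h)$, by \eqref{Uband} and Lemma \ref{lem.right}. In the same set $Z=M+o(h)$, by \eqref{Zsmall}, \eqref{Zup} and the monotonicity of $\ov Z$ in $s$. Also $\cg w_0=M+o(h)$ by \eqref{far}. Hence $Y=o(h)$ uniformly for $s\geq\sigma_0+\e$.

Fix $\nu\in(0,1)$ with $C_1\nu^{1/m}\leq k/4$, and choose
$$
\gamma^{m-1}=\tfrac14h(T)^{m-1}, \qquad \rho(\tau)=\sigma_0(T)+2\e-\gamma^{m-1}(T-\tau).
$$
For large $T$ we have $\sigma_0'\geq\gamma^{m-1}$ on $[\nu T,T]$, so $\rho\geq\sigma_0+2\e$ there. Moreover $\rho(\nu T)\geq kT^{1/m}/2$. Consider the domain $\{\nu T\leq\tau\leq T,\ s\geq\sigma_0(\tau)+\e\}$. By \eqref{rough}, every point of its parabolic boundary where $Y>0$ satisfies $s\leq\rho-\e$. At such points
$$
Y=o(\gamma)\leq\gamma\int_{-\e}^0\Phi^m\,d\xi\leq Y_{\gamma,\rho}.
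$$
By comparison, $Y(T)=0$, and so $w(T)=0$, for $s\geq\sigma_0(T)+2\e$. Returning to the variable $x$ ends the proof.
\end{proof}

\section{General solutions. Convergence to the profile $E_K$}\label{sec.K}

\begin{proof}[Proof of Theorem \ref{th.3}]
Now $M$ may be infinite, but Section \ref{sec.pot} still applies. Since $w$ is bounded, \eqref{meanpot}, \eqref{kernel} and Lemma \ref{lem.pot} give
\begin{equation}\label{lip}
|\nabla U|+|U_\tau|+|U-\ov U|+\Big|\ov U-\int_{-\infty}^s\ov w(s',\tau)\,ds'\Big|\leq C.
\end{equation}
In the new variables $E_K=\min\{K,(s_+/m\tau)^\alpha\}$, and \eqref{mean} says that $R^{-1}\int_a^{a+R}\ov w_0\,ds\to K$ uniformly in $a\geq0$.

\medskip

\noindent\textbf{Step 1. Necessity.} Given $\e>0$, fix $\tau$ such that $|w(\tau)-K|\leq\e$ for $s\geq mK^{m-1}\tau$. By \eqref{lip}, $|\int_a^{a+R}(\ov w(\tau)-\ov w_0)\,ds|\leq C(1+\tau)$ for all $a$ and $R$. Dividing by $R$, and letting $R\to\infty$ and then $\e\to0$, we get \eqref{mean}.

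\medskip

\noindent\textbf{Step 2. Rescaling.} Assume \eqref{mean}. Take any $T_n\to\infty$ and $X_n=(s_n,\theta_n)$. Along a subsequence, $s_n/T_n\to y_*\in[-\infty,\infty]$. By \eqref{lip}, a further subsequence of
$$
\Pi_n(y,\theta,\tau)=T_n^{-1}\big[U(s_n+T_ny,\theta,T_n\tau)-\ov U(s_n,0)\big]
$$
converges locally uniformly in $\{\tau\geq0\}$ to a globally Lipschitz function $\Pi(y,\tau)$. By \eqref{mean} and the bound $\int_{-\infty}^0\ov w_0\,ds\leq I$,
$$
\Pi(y,0)=K\big[(y+y_*)_+-(y_*)_+\big].
$$
This is to be read as $Ky$ if $y_*=\infty$ and as $0$ if $y_*=-\infty$.

\medskip

\noindent\textbf{Step 3. Identification of the limit.} Let $\phi(y,\tau)$ be smooth, and let $\Pi-\phi$ have a strict local maximum at a point with $\tau>0$. Then $\Pi_n-\phi$ has local maxima at points whose coordinates $(y,\tau)$ converge to it. As in Lemma \ref{lem.mp}, at those points $\phi_\tau=-w^m$ and $w\geq\phi_y-\phi_{yy}/T_n$. In the limit, $\phi_\tau+H(\phi_y)\leq0$. Minima are treated in the same way, so $\Pi$ is a viscosity solution of $\Pi_\tau+H(\Pi_y)=0$.

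For $H\in C^1$, globally Lipschitz viscosity solutions of this equation are determined by their initial data \cite{CL}. Therefore, for finite $y_*$,
$$
\Pi(y,\tau)=\max_{0\leq b\leq K}\big(b(y+y_*)-b^m\tau\big)-K(y_*)_+,
$$
since the right-hand side is a $C^1$ solution for $\tau>0$ with the same datum. Likewise $\Pi=Ky-K^m\tau$ if $y_*=\infty$, and $\Pi=0$ if $y_*=-\infty$. We use \eqref{recover} with $\eta=\e T_n$, and let $n\to\infty$ and then $\e\to0$. This gives
$$
w^m(X_n,T_n)\to-\Pi_\tau(0,1)=\min\{K,((y_*)_+/m)^\alpha\}^m,
$$
which is also the limit of $E_K^m(X_n,T_n)$. As the sequences were arbitrary, the convergence is uniform.
\end{proof}

\section{Some open questions}\label{sec.final}

\noindent\textbf{1. Rates.} Our proof gives no rate in \eqref{unif}. For data compactly supported in $\real^N\setminus\{0\}$, it would be interesting to find the next term in \eqref{sigma0} and the speed at which the inner interface becomes round.

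\medskip

\noindent\textbf{2. Data outside $L^1_2$.} The constant $D$ in \eqref{sigma0} diverges with $I$. When $M<\infty$ and $I=\infty$, we expect the logarithmic term to be modified according to the decay of $u_0$ at infinity. This case is not covered here.

\end{document}
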